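\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][]{\par\noindent{\bf Proof#1: }}{\hfill$\blacksquare$\par\smallskip}
\def\OPT{{\rm OPT}}
\def\LP{{\rm LP}}
\def\SN{{\rm SN}}
\def\dom{\mathop{\rm dom}}
\def\Pbb{\mathbb{P}}
\def\Ebb{\mathbb{E}}
\def\Ibb{\mathbb{I}}
\def\Rscr{\mathcal{R}}
\def\Sscr{\mathcal{S}}
\def\Tscr{\mathcal{T}}
\def\Xscr{\mathcal{X}}
\def\Yscr{\mathcal{Y}}

\title{The Reach of Linear Programming Converses for Multiterminal Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The linear programming (LP) relaxation used by Jose and Kulkarni to derive finite blocklength converses is the first level of the Sherali--Adams hierarchy, whose last level is the coding problem itself. The first order strength of every fixed level is determined here for all single-hop lossless source networks, including those whose true rate region is unknown. Boundary points aside, level $t$ rules out exactly the rates outside a single-letter polyhedron, which is given by cut-set bounds for networks assembled from $t$ copies of each terminal. For source coding with one helper, the limit of these polyhedra is evaluated. It can underestimate the helper's rate by an arbitrarily large factor, and the gap persists at all levels $o(n/\log n)$, where $n$ is the blocklength. For an index coding problem with five receivers, a gap persists up to level $2^{n/13}$. In contrast, the hierarchy is shown to converge to the capacity region of every discrete memoryless multiple-access channel: outside the region, level $t$ bounds the asymptotic probability of success by $O(1/t)$.
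\end{abstract}

\section{Introduction}
Relaxing a coding problem to a linear program (LP) gives a mechanical way of producing converses, since every feasible point of the dual certifies a lower bound on the probability of error. For point-to-point channels little is lost in doing so. Matthews \cite{matthews} showed that the LP coincides with the metaconverse of Polyanskiy, Poor and Verd\'u \cite{ppv}. Jose and Kulkarni developed the approach for joint source-channel coding \cite{jk1} and carried it over to Slepian--Wolf coding \cite{jk2}, where it improved on the best converse then known.

The appeal of \cite{jk2} is the prospect of a general method for networks, where tight converses are scarce. Its LP is obtained by lift-and-project, and that procedure can be iterated until the relaxation becomes exact \cite{sa}. It is therefore natural to ask whether some manageable level of the resulting hierarchy gives the right converse for a given network. This paper answers the question for the first order rates of lossless source networks and multiple-access channels.

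Consider a network with $K$ encoders and $D$ decoders. The source consists of $n$ independent copies of a tuple $(S_1,\dots,S_K,T_1,\dots,T_D)$ with law $P$ on finite alphabets. Encoder $k$ maps $S_k^n$ to a \emph{label} in $[M_k]$. Decoder $\ell$ receives the labels of the encoders in a nonempty set $N_\ell$ and the side information $T_\ell^n$. It must compute a function $\phi_\ell(S_{N_\ell},T_\ell)$ letter by letter. The best code solves
\[
\boxed{\ \SN\qquad \min_{f_1,\dots,f_K,\;g_1,\dots,g_D}\ \Pbb\Big[\,g_\ell\big((f_k(S_k^n))_{k\in N_\ell},T_\ell^n\big)\neq\phi_\ell(S^n_{N_\ell},T^n_\ell)\ \text{ for some }\ell\,\Big].\ }
\]
Problem SN includes Slepian--Wolf coding, source coding with helpers \cite{wyner,ak}, distributed function computation \cite{km,or} and index coding \cite{bkl}. Its rate region is unknown in general. We write $\LP_t$ for the relaxation that keeps joint distributions on up to $t$ table entries of each terminal. For Slepian--Wolf coding, $\LP_1$ is the program of \cite{jk2}.

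The first level describes codes assisted by non-signaling correlations, and it has been studied for channel networks. Fawzi and Ferm\'e \cite{ff} showed that it is not tight for the binary adder channel. Yao and Jafar determined the non-signaling capacity regions of multiple-access and broadcast channels \cite{yj1,yj2}. We know of no earlier determination of what the higher levels prove.

Our main result, Theorem~\ref{thm:main}, associates with every network and every $t$ a single-letter polyhedron $\Rscr_t$. The bound $\OPT(\LP_t)$ stays away from zero at rates outside $\Rscr_t$ and tends to zero at rates in its interior. The second statement limits every converse that can be obtained from the dual of $\LP_t$, however it is constructed. It shows that the hierarchy fails already for the one-helper problem of Wyner, Ahlswede and K\"orner. Its limit there is a region that we find explicitly, and that can be wrong by an arbitrarily large factor. For index coding on the pentagon, exponentially many levels do not suffice. The hierarchy does succeed where the first level fails for two other problems: function computation with side information of full support, and coding for multiple-access channels.

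Several ideas are borrowed. Testing a model on copies of its components is the inflation technique of causal inference \cite{wsf}. Cut-set bounds with an ordering of the cuts appear in \cite{kk}. Letting variables abstain, at a price that depends only on their number, is in the spirit of Holden and Kalai \cite{hk}. For the multiple-access channel we use the conditioning argument from the rounding of hierarchies \cite{brs,rt}, which takes the place of wringing in the strong converse of Dueck and Ahlswede \cite{dueck,ahlswede}. The main new step is Proposition~\ref{prop:oneshot}, a nonasymptotic construction of feasible points of $\LP_t$ whose success probability is close to one.

Section~\ref{sec:framework} defines the hierarchy and states the main theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:examples} treats three source networks. Section~\ref{sec:mac} concerns multiple-access channels, and Section~\ref{sec:discussion} discusses the scope of the results. The longer proofs are in the appendices.

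\subsection{Notation}
Logarithms are natural, $[M]=\{1,\dots,M\}$, and $\Ibb\{\cdot\}$ is an indicator. Random variables are in upper case and their alphabets are calligraphic. The letters $s,\tau,x,y,z$ denote sequences of length $n$, on which $\phi_\ell$ acts letter by letter. A superscript $i$ on an indexed family denotes its first $i$ members, as in $Z^i=(Z_1,\dots,Z_i)$. We write $P_\ell$ for the law of $(S_{N_\ell},T_\ell)$, and $\OPT(\cdot)$ for the optimal value of a program. At rates $R=(R_1,\dots,R_K)\geq0$ we take $M_k=\lceil e^{nR_k}\rceil$. The method of types is used as in \cite{ck}.

\section{Linear Programming Based Framework for Source Networks}\label{sec:framework}
\subsection{LP Relaxations}
A code is a table whose entries we call \emph{variables}. The variables of encoder $k$ are the labels $f_k(s)$. The variables of decoder $\ell$ are its outputs $g_\ell(m_{N_\ell},\tau)$, which we also call \emph{cells}.

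Fix a level $t\geq1$. A set of variables is \emph{admissible} if it contains at most $t$ variables of each terminal. An \emph{assignment} $\alpha$ gives values to an admissible set $\dom\alpha$, and $|\alpha|$ is the size of that set. We write $\alpha+(j,a)$ for the extension of $\alpha$ that gives the value $a$ to a new variable $j$. The relaxation of level $t$ is
\[
\boxed{\ \LP_t\qquad
\begin{aligned}
\min_{\mu\geq0}\quad & e(\mu)\\
\text{s.t.}\quad & \mu(\emptyset)=1,\qquad \sum_a\mu(\alpha+(j,a))=\mu(\alpha),
\end{aligned}\ }
\]
with one equation for each $\alpha$ and each $j\notin\dom\alpha$ such that $\dom\alpha\cup\{j\}$ is admissible. A feasible $\mu$ is called a \emph{pseudo-code}. It amounts to a probability distribution on the values of each admissible set, with consistent marginals. Hence any event $E$ that involves an admissible set has a well defined probability $\mu[E]$. The objective is
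\[
e(\mu)=\sum_{s,\tau}P^n(s,\tau)\sum_{m}\mu\big[f_k(s_k)=m_k\ \forall k,\ \ g_\ell(m_{N_\ell},\tau_\ell)\neq\phi_\ell(s_{N_\ell},\tau_\ell)\text{ for some }\ell\big].
\]
Let $e_\ell(\mu)$ be the same expression for the error of decoder $\ell$ alone. Then $\max_\ell e_\ell(\mu)\leq e(\mu)\leq\sum_\ell e_\ell(\mu)$.

Every code is a pseudo-code, and once all variables form an admissible set, every pseudo-code is a mixture of codes. Thus
\[
\OPT(\LP_1)\leq\OPT(\LP_2)\leq\dots\leq\OPT(\SN),
\]
with eventual equality. By duality, $\OPT(\LP_t)$ is the best converse available at level $t$.

\begin{remark}[Other Conventions]
The Sherali--Adams hierarchy is usually indexed by the total number $r$ of variables in an assignment. That relaxation lies between our levels $\lfloor r/(K+D)\rfloor$ and $r$. It dominates the linear Lov\'asz--Schrijver hierarchy \cite{laurent}, so our negative results apply to that hierarchy as well.
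\end{remark}

\subsection{Inflations and the Region of Each Level}
\begin{definition}
An \emph{inflation} $C$ consists of the following.
\begin{enumerate}
\item A finite set $V$ of vertices. Each $v\in V$ is a copy of an encoder $k(v)$.
\item A sequence of edges $e_1,\dots,e_r$ covering $V$. Edge $e_i$ is a copy of a decoder $\ell_i$, and it contains exactly one copy of each encoder in $N_{\ell_i}$ and no other vertex. Different edges may have the same vertices.
\item A set $B\subseteq V$ of \emph{charged} vertices.
\end{enumerate}
It has \emph{level} $t$ if it uses at most $t$ copies of each terminal.
\end{definition}

A \emph{coupling} for $C$ is a joint law $Q$ of variables $(S_v)_{v\in V}$ and $T_{(1)},\dots,T_{(r)}$ such that $(S_{e_i},T_{(i)})\sim P_{\ell_i}$ for every $i$. One always exists, because all copies can be read from a single sample of $P$. Put $Z_i=\phi_{\ell_i}(S_{e_i},T_{(i)})$. Let $O_i$ consist of $T_{(i)}$ and the variables $S_v$ of those uncharged vertices that first occur in $e_i$. Define
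\begin{align}
H(C)&=\max_Q\ \sum_{i=1}^rH_Q(Z_i\mid Z^{i-1},O^i),\label{eq:HC}\\
\Rscr_t&=\Big\{R\geq0:\ \sum_{v\in B}R_{k(v)}\geq H(C)\ \text{ for every inflation $C$ of level $t$}\Big\},\nonumber
\end{align}
and $\Rscr_\infty=\bigcap_t\Rscr_t$. There are finitely many inflations of each level, and \eqref{eq:HC} maximizes a concave function over a polytope. So $\Rscr_t$ is a computable polyhedron.

\begin{theorem}[Rate Region of Level $t$]\label{thm:main}
For every source network and every fixed $t\geq1$, the following hold.
\begin{enumerate}
\item[(a)] If $R\notin\Rscr_t$, then $\liminf_n\OPT(\LP_t)\geq1/(tD)$.
\item[(b)] If $R$ is in the interior of $\Rscr_t$, then $\lim_n\OPT(\LP_t)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}[The First Level]
With one decoder, $\Rscr_1$ is the cut-set region: $\sum_{k\in F}R_k\geq H(Z\mid S_{F^c},T)$ for all $F\subseteq N_1$, where $Z=\phi_1(S_{N_1},T)$ and $F^c=N_1\setminus F$. The relaxation of \cite{jk2} is thus tight to first order exactly when the cut-set bound is, as it happens to be for Slepian--Wolf coding.
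\end{remark}

\section{From Inflations to Converses and Pseudo-Codes}\label{sec:proof}
\subsection{Converses from Inflations}
A pseudo-code of level $t$ can be run on all edges of an inflation at once. The labels of the charged vertices can then be guessed instead of being computed.

\begin{pf}[ of Theorem~\ref{thm:main}(a)]
Choose an inflation $C$ of level $t$, a maximizing coupling $Q$ and $\gamma>0$ with $\sum_{v\in B}R_{k(v)}\leq H(C)-2\gamma$. Draw sequences $(s_v)$, $(\tau_i)$ from $Q^n$, and let $z_i,o_i$ be the corresponding sequences of $Z_i,O_i$. For a pseudo-code $\mu$ put
\[
p=\sum_{m_V}\mu\big[f_{k(v)}(s_v)=m_v\ \forall v,\ \ g_{\ell_i}(m_{e_i},\tau_i)=z_i\ \forall i\big]\leq1 .
\]
Each event here involves an admissible set. Apply the union bound over $i$ for each $m_V$, and sum out the labels outside $e_i$. Since edge $i$ has law $P_{\ell_i}^n$, we get
\begin{equation}\label{eq:plower}
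\Ebb[p]\geq1-\sum_ie_{\ell_i}(\mu)\geq1-tD\,e(\mu).
\end{equation}

Let $V_i$ be the set of uncharged vertices in $e_1,\dots,e_i$. For fixed labels $m_B$ and arbitrary $z^i,o^i$, define
\[
\kappa_{m_B}(z^i|o^i)=\sum_{m_{V_i}}\mu\big[f_{k(v)}(s_v)=m_v\ \forall v\in V_i,\ \ g_{\ell_j}(m_{e_j},\tau_j)=z_j\ \forall j\leq i\big].
\]
Dropping the conditions on the charged vertices gives $p\leq\sum_{m_B}\kappa_{m_B}(z^r|o^r)$. Consistency of $\mu$ gives $\sum_{z_i}\kappa_{m_B}(z^i|o^i)=\kappa_{m_B}(z^{i-1}|o^{i-1})$. Summing over $z_r,o_r,z_{r-1},\dots$ in turn, we obtain
\begin{equation}\label{eq:causal}
\sum_{z^r,o^r}\kappa_{m_B}(z^r|o^r)\prod_{i=1}^rQ^n(o_i|o^{i-1},z^{i-1})=1 .
\end{equation}
The law of $(z^r,o^r)$ is the product in \eqref{eq:causal} times $\prod_iQ^n(z_i|z^{i-1},o^i)$. By the law of large numbers, the latter factor is at most $e^{-n(H(C)-\gamma)}$ with probability $1-o(1)$. Hence
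\[
\Ebb[p]\leq o(1)+e^{-n(H(C)-\gamma)}\prod_{v\in B}M_{k(v)}=o(1),
\]
uniformly in $\mu$. Together with \eqref{eq:plower}, this proves the claim.
\end{pf}

\subsection{Synthesizing Pseudo-Codes}
To prove that these are the only converses, we construct pseudo-codes in which variables may abstain. Such an object is specified by the probability $\psi(\alpha)$ that the variables in $\alpha$ all answer, and do so with the given values. For $\dom\alpha\subseteq U$, inclusion and exclusion suggests
\begin{equation}\label{eq:pi}
\pi_U(\alpha)=\sum_{J\subseteq U\setminus\dom\alpha}(-1)^{|J|}\sum_{a_J}\psi(\alpha\cup a_J)
\end{equation}
as the probability that, in addition, the other variables of $U$ abstain. Here $a_J$ ranges over the values of the variables in $J$.

\begin{lemma}\label{lem:ie}
Let $U$ range over a family of sets of variables that is closed under taking subsets. If $\psi(\emptyset)=1$ and $\pi_U\geq0$ for all $U$, then the $\pi_U$ are consistent probability distributions. For the family of admissible sets, giving abstaining variables a fixed default value yields a pseudo-code $\mu\geq\psi$.
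\end{lemma}
\begin{pf}
Splitting \eqref{eq:pi} according to whether $j\in J$ gives $\pi_{U\setminus\{j\}}(\alpha)=\pi_U(\alpha)+\sum_a\pi_U(\alpha+(j,a))$. This is consistency, and iterating it shows that the total mass is $\psi(\emptyset)=1$. Finally, $\pi_{\dom\alpha}(\alpha)=\psi(\alpha)$.
\end{pf}

Fix sets $\Gamma_\ell\subseteq\Sscr_{N_\ell}^n\times\Tscr_\ell^n$ on which the decoders are meant to succeed. A \emph{strategy} for an inflation $C$ chooses the sequences $o_i$ as functions of $z^{i-1}$, for $i=1,\dots,r$. Given a strategy, call $z^r$ \emph{possible} if there are sequences $(s_v)_{v\in B}$ such that
\[
(s_{e_i},\tau_i)\in\Gamma_{\ell_i}\quad\text{and}\quad z_i=\phi_{\ell_i}(s_{e_i},\tau_i)\qquad\text{for all }i .
\]
Let $N(C)$ be the largest number of possible vectors under any strategy. It is a counting analogue of $e^{nH(C)}$.

\begin{proposition}[Finite Blocklength Limit on LP Converses]\label{prop:oneshot}
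Let $0<\epsilon<1$, $\nu=t(K+D)$ and $\Lambda=(8\nu/\epsilon)^{(K+2)\nu}$. Suppose that $M_k\geq\Lambda$ for all $k$, and that
\begin{equation}\label{eq:hyp}
\Lambda\,N(C)\leq\prod_{v\in B}M_{k(v)}
\end{equation}
for every inflation $C$ of level $t$ with $B\neq\emptyset$. Then
\[
\OPT(\LP_t)\leq\sum_\ell P^n_\ell(\Gamma_\ell^c)+D(K+1)\epsilon .
\]
\end{proposition}
\begin{pf}
See Appendix~\ref{app:oneshot}.
\end{pf}

\begin{remark}[Idea of the Construction]
The encoders choose independent uniform labels. A cell answers correctly when the source sequences behind its labels are among the variables being examined. For consistency, it must then give the same answer with some probability when those sequences are not examined. We define the required probabilities by a backward recursion. Condition \eqref{eq:hyp} says that they are small enough to be absorbed by abstentions.
\end{remark}

\begin{pf}[ of Theorem~\ref{thm:main}(b)]
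Choose $\gamma>0$ with $R-(2\gamma,\dots,2\gamma)\in\Rscr_t$. Let $\Gamma_\ell$ consist of the sequences whose joint type is within $\delta$ of $P_\ell$. By compactness, we can choose $\delta>0$ so that, for every $C$ of level $t$, the sum in \eqref{eq:HC} is at most $H(C)+\gamma$ whenever the edge marginals of $Q$ are within $\delta$ of the $P_{\ell_i}$.

Fix a strategy, and classify the possible vectors by the joint type $Q$ of sequences $(s_V,\tau^r)$ witnessing them. For a given type, $z^{i-1}$ determines $o^i$, and there are then at most $\exp(nH_Q(Z_i|Z^{i-1},O^i))$ choices of $z_i$. There are polynomially many types, so $N(C)\leq e^{n(H(C)+\gamma+o(1))}$. On the other hand, $M_k\geq e^{2n\gamma}$, and $\prod_{v\in B}M_{k(v)}\geq e^{n(H(C)+2\gamma)}$ when $B\neq\emptyset$. For each fixed $\epsilon$, Proposition~\ref{prop:oneshot} therefore applies for all large $n$. Since $P^n_\ell(\Gamma_\ell^c)\to0$ and $\epsilon$ is arbitrary, the claim follows.
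\end{pf}

\section{Illustrative Examples}\label{sec:examples}
\subsection{Function Computation with Side Information}
We first show that the higher levels can be of use. Let $K=D=1$ and let $P$ have full support. Suppose that $\phi$ separates source symbols: for $a\neq a'$ there is $b$ with $\phi(a,b)\neq\phi(a',b)$. The optimal rate is then $H(S|T)$ \cite{or}, whereas the first level gives only $H(\phi(S,T)|T)$.

\begin{corollary}
In this setting $\Rscr_\infty=[H(S|T),\infty)$.
\end{corollary}
\begin{pf}
Let $q$ be a large integer. For each $b\in\Tscr$, let $T^{[b]}$ have conditional law $(P(\cdot|S)-q^{-1}\Ibb\{\cdot=b\})/(1-q^{-1})$. Couple these variables so that they all equal $T$ with probability $1-O(1/q)$. Let $J$ be uniform on $[q]$ and independent of everything else.

Take one charged vertex and an edge for each $(j,b)\in[q]\times\Tscr$. The side information of this edge is $b$ if $J=j$, and $T^{[b]}$ otherwise. This is a coupling. Given $J$, the outputs of the edges $(J,b)$ determine $S$. Conditioning every term of \eqref{eq:HC} on $J$ and all the $T^{[b]}$ gives $H(C)\geq H(S\mid(T^{[b]})_b)$, which tends to $H(S|T)$ as $q\to\infty$. The reverse inclusion follows from Theorem~\ref{thm:main}(a), since codes are pseudo-codes.
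\end{pf}

\subsection{Source Coding with One Helper}
Let $S_1=X$ and $S_2=Y$. A single decoder, without side information, receives both labels and must recover $Y$. The true rate region consists of the pairs with
\begin{equation}\label{eq:wak}
R_1\geq I(U;X),\qquad R_2\geq H(Y|U)
\end{equation}
for some Markov chain $U-X-Y$ \cite{wyner,ak}. Outside this region, $\OPT(\SN)\to1$ \cite{agk}. For $k\geq1$ define
\[
H_k=\max\{H(Y_1,\dots,Y_k):\ (X,Y_j)\sim P\text{ for each }j\},
\]
where the maximum is over all joint laws of $(X,Y_1,\dots,Y_k)$.

\begin{theorem}[The Hierarchy for One Helper]\label{thm:wak}
For every $t$,
\[
\Rscr_t=\{R\geq0:\ R_2\geq H(Y|X),\ \ R_1+kR_2\geq H_k\ \text{ for }1\leq k\leq t\}.
\]
If $R$ is in the interior of $\Rscr_\infty$ and $t_n=o(n/\log n)$, then $\OPT(\LP_{t_n})\to0$.
\end{theorem}
\begin{pf}
See Appendix~\ref{app:examples}.
\end{pf}

Since $H_k\leq H(X)+kH(Y|X)$, only finitely many constraints matter when $R_2$ is bounded away from $H(Y|X)$. So $\Rscr_\infty$ is locally polygonal there, and the hierarchy misses the true region whenever the boundary of \eqref{eq:wak} is curved. This is the case for every doubly symmetric binary source with crossover probability in $(0,1/2)$, whose boundary is analytic and not affine \cite{ek}. The loss can also be large.

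\begin{corollary}[Unbounded Gap]\label{cor:gap}
Let $X$ be a uniform bit. Let $Y$ equal $X$ with probability $p\in(0,1)$ and be an erasure otherwise. At $R_2=H(Y)-p^2/2$, the true region requires $R_1\geq p/2$, while $\Rscr_\infty$ contains the cut-set point $R_1=p^2/2$.
\end{corollary}
\begin{pf}
For $U-X-Y$ we have $I(U;Y)=pI(U;X)$, which gives the first claim. Put $\Delta=p^2/2$. In any coupling, $(Y_1,Y_j)$ never equals $(0,1)$ or $(1,0)$. These two values have probability $\Delta$ under the product of the marginals. Hence $I(Y_1;Y_j)\geq-\log(1-\Delta)\geq\Delta$ for $j\geq2$, and
\[
H_k\leq kH(Y)-(k-1)\Delta=\Delta+k(H(Y)-\Delta).
\]
Also $\Delta\leq p\log2=I(X;Y)$. Theorem~\ref{thm:wak} now gives the second claim.
\end{pf}

At rates slightly above this point, the error probability of every code tends to one. Yet the best converse of any level $o(n/\log n)$ tends to zero.

\subsection{Index Coding on the Pentagon}
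Let $K=1$, $D=5$ and $S=(A_1,\dots,A_5)$, where the $A_\ell$ are independent uniform bits. Decoder $\ell$ knows $T_\ell=(A_{\ell-1},A_{\ell+1})$ and wants $A_\ell$, with indices taken modulo 5. The optimal rate is $5/2$ bits. The converse is a short entropy argument \cite{bkl}, which by Fano's inequality also covers vanishing error.

\begin{theorem}[A Gap at Exponential Levels]\label{thm:index}
For all $n$, $t$ and $\lambda>0$, if $M_1\geq2\cdot10^5\,\lambda\,t^6\,4^n$, then $\OPT(\LP_t)\leq e^{-\lambda}$. In particular, at a rate of $2.49$ bits and level $t=\lfloor2^{n/13}\rfloor$, we have $\OPT(\LP_t)\to0$.
\end{theorem}
\begin{pf}
See Appendix~\ref{app:examples}.
\end{pf}

\section{Linear Programming Converses for Multiple-Access Channels}\label{sec:mac}
Let $W(y|x_1,\dots,x_K)$ be a discrete memoryless multiple-access channel, with independent messages that are uniform on the sets $[M_k]$. The variables are now the codewords $f_k(m_k)\in\Xscr_k^n$ and the decisions $g(y)$. The constraints of $\LP_t$ are unchanged, and its objective is given by
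\[
1-e(\mu)=\frac1{M_1\cdots M_K}\sum_{m,x,y}W^n(y|x)\,\mu\big[f_k(m_k)=x_k\ \forall k,\ \ g(y)=m\big].
\]
Write $R_F=\sum_{k\in F}R_k$. The capacity region $\mathcal C$ is the closed set of rates satisfying
\[
R_F\leq I(X_F;Y\mid X_{F^c},U)\qquad\text{for all }F\subseteq[K]
\]
for some finite-valued $U$ given which the inputs are independent \cite{ek}. The first level admits rates outside $\mathcal C$ \cite{ff,yj1}. The higher levels remove all of them.

\begin{theorem}[Convergence to the Capacity Region]\label{thm:mac}
For every $R\notin\mathcal C$ there is a constant $c=c(W,R)$ such that, for all $t\geq2$,
\[
\liminf_n\OPT(\LP_t)\geq1-\frac{c}{t-1}.
\]
Consequently, along any sequence $t_n\to\infty$, $\OPT(\LP_{t_n})$ tends to one outside $\mathcal C$ and to zero in its interior.
\end{theorem}
\begin{pf}
See Appendix~\ref{app:mac}.
\end{pf}

The program $\LP_t$ is invariant under permutations of the time indices and of each message set. For fixed $t$, its assignments fall into polynomially many orbits. It can therefore be reduced to a program with a number of variables and constraints polynomial in $n$, as is done in \cite{ff} for $t=1$. Thus every rate outside $\mathcal C$ is ruled out by a finite blocklength LP converse of polynomial size.

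\section{Discussion}\label{sec:discussion}
The contrast between Theorems~\ref{thm:wak} and \ref{thm:mac} has a simple reading. For the multiple-access channel, the first level ignores only the independence of the inputs, and a few extra codewords suffice to enforce it. For the one-helper problem, the converse rests on the exponentially many source sequences that share a label. A pseudo-code never has to exhibit more than $t$ of them.

The constants in Theorems~\ref{thm:main}(a) and \ref{thm:mac} stop short of a strong converse at a fixed level. This cannot be avoided.

\begin{proposition}
In either model, with $L$ terminals in total, $1-\OPT(\LP_t)\geq t^{-L}(1-\OPT(\LP_1))$.
\end{proposition}
\begin{pf}
Given an admissible set, let each terminal independently select at most one of its variables in the set, each with probability $1/t$. Answer the selected variables with an optimal pseudo-code of level one, and give the others default values. These distributions are consistent. A success event involves one variable of each terminal, and all of them are selected with probability $t^{-L}$.
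\end{pf}

Thus, at rates where $\OPT(\LP_1)\to0$, an exponential strong converse needs an exponential level. For the binary adder channel, such rates exist outside $\mathcal C$ \cite{ff}. So the decay in Theorem~\ref{thm:mac} is in general no faster than polynomial in $t$.

Some questions remain open. Theorem~\ref{thm:main} concerns fixed levels and lossless demands, and we have not treated distortion criteria. We do not know whether a level polynomial in $n$ suffices for the one-helper problem. Our negative results apply to the linear hierarchy on the code table. They do not cover semidefinite hierarchies, or formulations with additional variables.

\section{Conclusion}
We gave a single-letter description of what each fixed level of lift-and-project proves about the rates of a lossless source network: the cut-set bounds of its inflations, and nothing more. This suffices for Slepian--Wolf coding and, in the limit, for function computation with side information of full support. It does not suffice for one-helper coding or for index coding, where gaps survive at nearly linear and at exponential levels, respectively. For multiple-access channels, the hierarchy converges to the capacity region.

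\appendices
\section{Proof of Proposition~\ref{prop:oneshot}}\label{app:oneshot}
Put $\theta=1-\epsilon$ and $\eta=(\epsilon/(8\nu))^\nu$. Admissible sets have at most $\nu$ elements, and $\nu\geq2$.

An assignment is \emph{injective} if it never gives the same label to two variables of one encoder. A value $z$ of a cell $g_\ell(m_{N_\ell},\tau)$ is \emph{explained} by $\alpha$ if $\alpha$ contains entries $f_k(s_k)=m_k$, $k\in N_\ell$, with $(s_{N_\ell},\tau)\in\Gamma_\ell$ and $z=\phi_\ell(s_{N_\ell},\tau)$. If $\alpha$ is injective, these entries are unique, and at most one value of each cell is explained. Call $\alpha$ \emph{regular} if it is injective and explains the values of all its cells. The empty assignment is regular.

Let $w(\alpha)$ be $\theta^{|\alpha|}$ times one factor $1/M_k$ for each entry of each encoder $k$. By downward induction on $|\alpha|$, define
\begin{equation}\label{eq:h}
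h(\alpha)=\begin{cases}w(\alpha)&\text{if $\alpha$ is regular,}\\[2pt] \max_j\sum_ah(\alpha+(j,a))&\text{otherwise.}\end{cases}
\end{equation}
The maximum is over the variables that can be added admissibly, and it is zero if there are none. A non-injective assignment has no regular extension, so $h$ vanishes on it.

\emph{Step 1: Unexplained values have small weight.} We claim that, for a regular $\alpha$ and a cell $c$ that can be added to it,
\begin{equation}\label{eq:key}
\sum_{z:\ \alpha+(c,z)\text{ not regular}}h(\alpha+(c,z))\leq\eta\,w(\alpha).
\end{equation}
Expand each term by \eqref{eq:h}, fixing a maximizing variable at every assignment that is not regular. This produces a decision tree that starts at $\alpha$, first queries $c$, and stops on reaching a regular assignment or a dead end. The left side of \eqref{eq:key} equals the sum of $w(\beta)$ over the regular leaves $\beta$. Call the entries of $\beta$ outside $\alpha$ \emph{new}.

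The \emph{shape} of a regular leaf records two things. The first is the sequence of terminals to which its new variables belong, in the order of querying. The second is, for each new cell, the list of encoder entries that explain it, identified by their positions in $\alpha$ or in that sequence. The number of shapes is at most
\[
(K+D+1)^\nu\,\nu^{K\nu}\leq(2\nu)^{(K+1)\nu}.
\]
A shape determines an inflation $C$ of level $t$. Its edges are the new cells, in order, and its vertices are the entries that explain them. A vertex is charged if it is queried after some new cell that it helps to explain. The value given to the first cell $c$ is not explained by $\alpha$, so $B\neq\emptyset$.

Fix a shape. Fix also the labels of all new encoder entries outside $B$. The label of an entry in $B$ can be read from an earlier cell. Hence a leaf with this shape and these labels is determined by the values $z^r$ of its new cells. By the same reasoning, the path from the root up to the choice of the $i$th new cell is determined by $z^{i-1}$. That part of the path specifies the side information of the cell and the source sequences of all its uncharged vertices. So the $o_i$ are chosen by a strategy, and the vector $z^r$ of each such leaf is possible. There are therefore at most $N(C)$ such leaves.

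Each of them has $w(\beta)\leq w(\alpha)\prod1/M_k$, the product being over the new encoder entries. Summing over the labels that we fixed cancels the factors of the entries outside $B$. By \eqref{eq:hyp}, the shape contributes at most
\[
w(\alpha)\,N(C)\Big/\prod_{v\in B}M_{k(v)}\leq w(\alpha)/\Lambda .
\]
Since $(2\nu)^{(K+1)\nu}/\Lambda\leq\eta$, this proves \eqref{eq:key}.

\emph{Step 2: Two consequences.} For every $\alpha$ and every $j$ that can be added, $\sum_ah(\alpha+(j,a))\leq h(\alpha)$. If $\alpha$ is not regular, this holds by definition. If $\alpha$ is regular and $j$ is an encoder variable, each extension is regular or non-injective, so the sum is at most $\theta w(\alpha)$. If $\alpha$ is regular and $j$ is a cell, the sum is at most $(\theta+\eta)w(\alpha)\leq w(\alpha)$. Iterating, we obtain
\begin{equation}\label{eq:super}
\sum_{a_J}h(\alpha\cup a_J)\leq h(\alpha).
\end{equation}

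For regular $\alpha$ we also have
\begin{equation}\label{eq:irreg}
\sum_{a_J:\ \alpha\cup a_J\text{ not regular}}h(\alpha\cup a_J)\leq\nu\eta\,w(\alpha).
\end{equation}
To see this, add the variables of $J$ one at a time, and classify the terms by the first step at which regularity fails. That step contributes a factor at most $\eta$ if it adds a cell, by \eqref{eq:key}, and zero otherwise. The steps before and after it are bounded by \eqref{eq:super}.

\emph{Step 3: Positivity.} Define
\[
\psi(\alpha)=\begin{cases}w(\alpha)&\text{if $\alpha$ is regular,}\\ (2\nu)^{\nu-|\alpha|}\,h(\alpha)&\text{otherwise.}\end{cases}
\]
Then $\psi(\emptyset)=1$, and $\psi(\alpha)\leq(2\nu)^{\nu-|\alpha|}h(\alpha)$ in both cases. We show that $\pi_U(\alpha)\geq0$ for admissible $U$.

Suppose that $\alpha$ is not regular. By \eqref{eq:super}, the term of \eqref{eq:pi} indexed by $J$ has absolute value at most $(2\nu)^{-|J|}\psi(\alpha)$. Hence
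\[
\pi_U(\alpha)\geq\psi(\alpha)\big[2-(1+1/(2\nu))^\nu\big]\geq0 .
\]

Suppose that $\alpha$ is regular. By \eqref{eq:irreg}, the extensions that are not regular contribute to \eqref{eq:pi}, in absolute value, at most
\begin{equation}\label{eq:err}
2^\nu(2\nu)^\nu\nu\eta\,w(\alpha)=\nu2^{-\nu}\epsilon^\nu w(\alpha)\leq\tfrac12\epsilon^\nu w(\alpha).
\end{equation}
It remains to evaluate the regular extensions. Let $U'$ be the set of encoder variables in $U\setminus\dom\alpha$. For $J\subseteq U'$ and labels $a_J$, let $\chi(a_J)$ be the number of cells in $U\setminus\dom\alpha$ that have a value explained by $\alpha\cup a_J$. Let $\chi_0$ be this number for $J=\emptyset$. Summing over the subsets of these cells gives a factor $(1-\theta)^{\chi(a_J)}$. The regular extensions therefore contribute
\[
w(\alpha)\sum_{J\subseteq U'}(-\theta)^{|J|}\,\Ebb\big[\Ibb\{\alpha\cup a_J\text{ is injective}\}\,\epsilon^{\chi(a_J)}\big],
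\]
where the labels $a_J$ are independent and uniform.

Except with probability $\nu^2/\Lambda$, each label in $a_J$ differs from all other labels of its encoder that occur in $\alpha$, in $a_J$ or in a cell of $U$. In that case $\alpha\cup a_J$ is injective and $\chi(a_J)=\chi_0$. So each expectation is within $\nu^2/\Lambda\leq\nu^2\eta$ of $\epsilon^{\chi_0}$. The contribution is thus at least
\[
w(\alpha)\big(\epsilon^{|U'|+\chi_0}-2^\nu\nu^2\eta\big)\geq\tfrac34\epsilon^\nu w(\alpha).
\]
This exceeds \eqref{eq:err}, so $\pi_U(\alpha)\geq0$.

\emph{Step 4: The objective.} Lemma~\ref{lem:ie} gives a pseudo-code $\mu\geq\psi$. Let $(s_{N_\ell},\tau)\in\Gamma_\ell$. For each $m_{N_\ell}$, the assignment
\[
f_k(s_k)=m_k\ \ (k\in N_\ell),\qquad g_\ell(m_{N_\ell},\tau)=\phi_\ell(s_{N_\ell},\tau)
\]
is regular. These assignments have total weight $\theta^{|N_\ell|+1}\geq1-(K+1)\epsilon$. Hence $e_\ell(\mu)\leq P_\ell^n(\Gamma_\ell^c)+(K+1)\epsilon$, and summing over $\ell$ completes the proof. \hfill$\blacksquare$

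\section{Proofs of Theorems in Section~\ref{sec:examples}}\label{app:examples}
\begin{pf}[ of Theorem~\ref{thm:wak}]
Take one copy of encoder 1 joined to $k\leq t$ copies of encoder 2, with all vertices charged. This inflation has $H(C)=H_k$. A single edge with only encoder 2 charged gives $H(Y|X)$. So the stated constraints are necessary.

Now consider any inflation of level $t$. Call an edge \emph{fresh} if its copy of encoder 2 is charged and occurs in no earlier edge. For any other edge, $Z_i$ is determined by $(Z^{i-1},O^i)$. For each copy $u$ of encoder 1, let $k_u\leq t$ be the number of fresh edges that contain it. Their terms in \eqref{eq:HC} add up to at most $H_{k_u}$, where $H_0=0$. If $u$ is uncharged, they add up to at most $k_uH(Y|X)$. Since $\sum_uk_u$ is the number of charged copies of encoder 2, the constraint of this inflation follows from the stated ones.

For the second assertion, choose $\gamma>0$ with $R-(3\gamma,3\gamma)\in\Rscr_\infty$. Let $\Gamma$ be the set of pairs whose joint type is within $\delta$ of $P$, and put $\Gamma(x)=\{y:(x,y)\in\Gamma\}$. Let $b=\max_x|\Gamma(x)|$. Let $b_k$ be the number of $k$-tuples that lie in $\Gamma(x)^k$ for some $x$, with $b_0=1$.

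Fix a strategy for an inflation of any level. To count the possible vectors, first choose the outputs of the fresh edges at each charged $u$, in at most $b_{k_u}$ ways. Then choose the other outputs in order. A fresh edge at an uncharged $u$ has at most $b$ choices, and an edge that is not fresh has at most one. Hence
\begin{equation}\label{eq:wakcount}
N(C)\leq\prod_{u\text{ charged}}b_{k_u}\prod_{u\text{ uncharged}}b^{k_u}.
\end{equation}

Put $k_0=\lceil\gamma^{-1}\log|\Xscr|\rceil$. By the method of types and compactness, we can choose $\delta>0$ so that, for large $n$,
\[
b\leq e^{n(H(Y|X)+\gamma)}\qquad\text{and}\qquad b_k\leq e^{n(H_k+\gamma)}\quad\text{for }k\leq k_0 .
\]
For $k>k_0$ we have $b_k\leq|\Xscr|^nb^k\leq e^{nk(H(Y|X)+2\gamma)}$. It follows that, for all $k\geq0$ simultaneously,
\[
b_k\leq e^{-n\gamma}M_1M_2^k\qquad\text{and}\qquad b^k\leq e^{-n\gamma k}M_2^k .
\]
If $B\neq\emptyset$, then some $u$ is charged or has $k_u>0$. So \eqref{eq:wakcount} gives $N(C)\leq e^{-n\gamma}\prod_{v\in B}M_{k(v)}$, uniformly over all inflations. For fixed $\epsilon$ and $t_n=o(n/\log n)$ we have $\log\Lambda=o(n)$. Proposition~\ref{prop:oneshot} therefore applies for large $n$, and $\epsilon$ is arbitrary.
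\end{pf}

\begin{pf}[ of Theorem~\ref{thm:index}]
The cells with a given label form a \emph{row}, indexed by pairs $(\ell,\tau)$. We first work within one row. For a source sequence $s$, let $\rho_s$ be the assignment that gives the correct values to the five cells $(\ell,T_\ell(s))$. If $\alpha\subseteq\rho_s$ for some $s$, put
\[
\psi(\alpha)=(10t)^{-|\alpha|}\,2^{-n\,\iota(\alpha)},
\]
where $\iota(\alpha)\leq2$ is the independence number of the subgraph of the pentagon induced by the decoders in $\alpha$. Put $\psi(\alpha)=0$ otherwise.

For any new cell $c$, belonging to decoder $\ell$,
\begin{equation}\label{eq:row}
\sum_z\psi(\alpha+(c,z))\leq\psi(\alpha)/(10t).
\end{equation}
Indeed, if $\ell$ already occurs in $\alpha$, the sum is zero. If a neighbor of $\ell$ occurs, its side information leaves at most one value of $z$, and $\iota$ does not decrease. Otherwise there are $2^n$ values of $z$, and $\iota$ increases by one.

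Let $U$ be a set of at most $5t$ cells of the row. Group the terms of \eqref{eq:pi} by $|J|$. By \eqref{eq:row}, each group is at most half the previous one in absolute value. Hence $\pi_U(\alpha)\geq\psi(\alpha)/2$, and by Lemma~\ref{lem:ie} the $\pi_U$ are consistent distributions. For every $s$, the restriction $\rho_s|_U$ satisfies
\[
\pi_U(\rho_s|_U)\geq\tfrac12(10t)^{-5}4^{-n}\geq t\lambda/M_1 .
\]

Given also a set $E$ of at most $t$ source sequences, we define a joint law of an \emph{owner} of the row and a partial assignment on $U$. For each $s\in E$, with probability $\lambda/M_1$, the owner is $s$ and the assignment is $\rho_s|_U$. With probability
\[
\pi_U(\alpha)-(\lambda/M_1)\,\big|\{s\in E:\rho_s|_U=\alpha\}\big|\ \geq0,
\]
there is no owner in $E$ and the assignment is $\alpha$. These laws are consistent under deleting a cell from $U$ or a sequence from $E$.

Use independent copies of this construction for the $M_1$ rows. Let $f_1(s)$ be the first row owned by $s$. Use default values if there is no such row, and for cells that abstain. This is a pseudo-code of level $t$. Each $s$ owns some row with probability $1-(1-\lambda/M_1)^{M_1}\geq1-e^{-\lambda}$, and in that event all five decoders are correct. The last assertion follows because $2+6/13<2.49$.
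\end{pf}

\section{Proof of Theorem~\ref{thm:mac}}\label{app:mac}
For a law $Q$ of $(U,X_1,\dots,X_K,Y)$, write $X=(X_1,\dots,X_K)$ and
\[
d_1(Q)=\sum_{k=2}^KI_Q(X_k;X_1,\dots,X_{k-1}\mid U),\qquad d_2(Q)=D(Q_{Y|XU}\|W\mid Q_{XU}).
\]

\emph{Step 1: A robust violated constraint.} There is $\gamma>0$, independent of the alphabet of $U$, with the following property. If $d_1(Q)\leq\gamma$ and $d_2(Q)\leq\gamma$, then
\begin{equation}\label{eq:viol}
I_Q(X_F;Y\mid X_{F^c},U)\leq R_F-\gamma\quad\text{for some }F .
\end{equation}
Indeed, $\mathcal C$ is closed, so $(1-\zeta)R\notin\mathcal C$ for some $\zeta\in(0,1)$. Hence the law $Q'=Q_U\prod_kQ_{X_k|U}\,W$ violates some constraint by at least $\zeta$ times the least positive $R_k$. Also $D(Q\|Q')=d_1(Q)+d_2(Q)\leq2\gamma$. The mutual information in \eqref{eq:viol} is the average, over values of $U$, of a bounded and uniformly continuous function of $Q_{XY|U}$. By Pinsker's and Markov's inequalities, its values under $Q$ and $Q'$ differ by an amount that tends to zero with $\gamma$, uniformly in the alphabet of $U$. A small enough $\gamma$ thus has the stated property.

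\emph{Step 2: Conditioning on other codewords.} Let $\mu$ be a pseudo-code of level $t$. Draw $t$ independent uniform message tuples, and draw their codewords $x^{(1)},\dots,x^{(t)}$ from $\mu$. This involves an admissible set of variables. Let $u^{(j)}=(x^{(1)},\dots,x^{(j-1)})$, viewed as a sequence of length $n$. Let $\hat I$ denote mutual information under the joint type of these sequences. By the chain rule, for every outcome and every $k$,
\[
\sum_{j=1}^{t-1}\hat I\big(x_k^{(t)};x_1^{(j)},\dots,x_{k-1}^{(j)}\,\big|\,u^{(j)}\big)\leq\sum_{j=1}^{t-1}\hat I\big(x_k^{(t)};x^{(j)}\,\big|\,u^{(j)}\big)\leq\log|\Xscr_k| .
\]
Exchanging the $j$th and $t$th messages of sender $k$ does not change the joint law. So, in expectation, $x_k^{(t)}$ can be replaced by $x_k^{(j)}$ in the $j$th term on the left. Summing over $k$, we find an index $j<t$ such that the type $\hat Q$ of $(u^{(j)},x^{(j)})$ satisfies
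\begin{equation}\label{eq:pin}
\Ebb[d_1(\hat Q)]\leq\frac{A}{t-1},\qquad A=\sum_k\log|\Xscr_k| .
\end{equation}

\emph{Step 3: A conditional metaconverse.} Take the $j$th tuple as the transmitted message $m$, and write $u=u^{(j)}$ and $x=x^{(j)}$. Draw $y\sim W^n(\cdot|x)$, and draw $g(y)$ from $\mu$ conditionally on the codewords. By consistency, $g(y)=m$ has probability $1-e(\mu)$.

Fix a joint type $Q$ of $(u,x,y)$ and a set $F\subseteq[K]$, possibly empty. Let $\tilde W=Q_{Y|X_{F^c}U}$. On sequences of type $Q$,
\[
W^n(y|x)=e^{\,n[I_Q(X_F;Y|X_{F^c},U)-d_2(Q)]}\;\tilde W^n(y|x_{F^c},u).
\]
Condition on the first $j-1$ message tuples, and let $E_u$ be the event that their codewords are $u$. The probability of success with type $Q$ is at most the exponential factor above times
\[
\frac1{M_1\cdots M_K}\sum_{u,m,x,y}\tilde W^n(y|x_{F^c},u)\ \mu\big[E_u,\ f_k(m_k)=x_k\ \forall k,\ g(y)=m\big].
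\]
Summing over $x_F$ removes the codewords of the senders in $F$. The sum over $m_F$ is then at most $\mu[E_u,\ f_k(m_k)=x_k\ \forall k\in F^c]$, because the events $g(y)=m$ are disjoint. The sums over $y$, $x_{F^c}$ and $u$ give one. The expression is therefore at most $1/\prod_{k\in F}M_k$, and
\[
\Pbb[\text{success, type }Q]\leq e^{\,n[I_Q(X_F;Y|X_{F^c},U)-R_F-d_2(Q)]}.
\]

If $d_1(Q)\leq\gamma$, the right side is at most $e^{-n\gamma}$ for a suitable $F$. Take $F=\emptyset$ when $d_2(Q)>\gamma$, and use \eqref{eq:viol} otherwise. Markov's inequality and \eqref{eq:pin} now give
\[
1-e(\mu)\leq\frac{A}{\gamma(t-1)}+(n+1)^{|\Yscr|\prod_k|\Xscr_k|^t}\,e^{-n\gamma}.
\]
This proves the bound with $c=A/\gamma$. The final assertion follows because $\OPT(\LP_t)$ is nondecreasing in $t$ and is at most the error probability of the best code. \hfill$\blacksquare$

\end{document}
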